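\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Sharp bounds for Lazy Cops and Robbers]{Sharp bounds for Lazy Cops and Robbers on random graphs and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cops and Robbers, lazy cop number, random graphs, domination, hypercubes, isoperimetry}
\subjclass{05C57, 05C80, 05C69}

\begin{abstract}
The lazy cop number $c_L(G)$ is the number of cops needed to catch a robber on $G$ when only one cop may move in each round. Bal, Bonato, Kinnersley, and Pra\l{}at estimated it up to logarithmic factors for binomial random graphs of polynomial average degree. We show that it is asymptotically almost surely $(1+o(1))$ times the domination number whenever $d=np\to\infty$ and $p$ is bounded away from $1$, and we also find the second-order term. For instance, if $p=o(1/\log n)$, then $c_L(\G(n,p))=(\log d-2\log\log d+o(1))/p$. The same strategy for the robber, combined with Talagrand's isoperimetric inequality, gives the correct order for the hypercube: $c_L(Q_n)=\Theta(2^n/n^{3/2})$.
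\end{abstract}

\maketitle

\section{Introduction}

In Cops and Robbers, a team of cops pursues a robber along the edges of a graph. The game goes back to Nowakowski and Winkler~\cite{nw} and Quilliot~\cite{q}, and the least size of a winning team, the \emph{cop number}, was first studied by Aigner and Fromme~\cite{af}. See~\cite{bn} for background.

This paper concerns \emph{Lazy Cops and Robbers}, a variant due to Offner and Ojakian~\cite{oo} in which the whole team has a single move per round. The corresponding parameter is the \emph{lazy cop number} $c_L(G)$. Cops standing on a dominating set need only one move, so $c_L(G)$ is at most the domination number $\gamma(G)$. Bal, Bonato, Kinnersley, and Pra\l{}at~\cite{bbkp}, in work later published as~\cite{bbkp-cube,bbkp-random}, proved lower bounds for random graphs and for hypercubes. These fall short of the upper bounds by at least a logarithmic factor for sparse random graphs, and by a power of the dimension for hypercubes.

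We close both gaps. In Theorem~\ref{thm:gnp}, our main result, we determine $c_L(\G(n,p))$ up to an additive error of $o(1/p)+O(1)$, for all $p\le 1-\eps$ with $np\to\infty$. In Theorem~\ref{thm:cube} we prove that $c_L(Q_n)=\Theta(2^n/n^{3/2})$.

Both lower bounds come from one strategy. The robber in~\cite{bbkp} controls the number of cops at each distance from him, and so treats every cop as though she might move. Our robber regards a recent position of the cops as a fixed obstacle, and dodges only the few cops who have moved since then. Meanwhile he travels, through an expanding part of the undominated region, to a vertex at which he can replace the obstacle by a more recent one.

\subsection{Definitions and notation}

All graphs $G=(V,E)$ are finite and simple, but need not be connected. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. For a set or sequence $C$ of vertices, let $N[C]=\bigcup_{v\in C}N[v]$, and let
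\[
U(C)=V\setminus N[C]
\]
be the set of vertices that $C$ does not dominate. Logarithms are natural unless a base is shown.

At the start of the game the cops choose their vertices, possibly with repetition, and then the robber chooses his. In each \emph{round}, at most one cop moves along an edge, after which the robber moves along an edge or passes. Both sides see everything. The cops win if one of them ever occupies the robber's vertex, and $c_L(G)$ is the least number of cops that can force a win. Thus, the robber wins if he is on an undominated vertex whenever it is the cops' turn.

\section{Random graphs}

The random graph $\G(n,p)$ has vertex set $\{1,\dots,n\}$, and each pair is an edge independently with probability $p=p(n)$. We put $d=np$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. Throughout, $n$ is taken to be sufficiently large.

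The ordinary cop number of $\G(n,p)$ is a.a.s.\ $O(\sqrt n)$ above the connectivity threshold~\cite{pw}, and for $d=n^{\alpha+o(1)}$ its exponent is the zigzag function of \L{}uczak and Pra\l{}at~\cite{lp}. For the lazy cop number, the best bounds known to us are those of~\cite{bbkp,bbkp-random}. They assume that $d=n^{\alpha+o(1)}$ with $\alpha>0$ fixed. If $\alpha\le1/2$, then a.a.s.
\[
\Omega\left(\frac1p\right)\le c_L(\G(n,p))\le O\left(\frac{\log n}{p}\right),
\]
except that the lower bound loses a factor of up to $\log^2n$ when $1/\alpha$ is an integer. If $1/2<\alpha<1$, then the order is $\log n/p$. The leading constant was known only for $\alpha=1$. In these last two cases the lower bound is inherited from the ordinary game~\cite{bpw}.

We prove the following.

\begin{theorem}\label{thm:gnp}
Fix $\eps>0$, and suppose that $p\le1-\eps$ and $d=np\to\infty$. Then a.a.s.\ each of $c_L(\G(n,p))$ and $\gamma(\G(n,p))$ is equal to
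\begin{equation}\label{eq:main}
\log_{1/(1-p)}\left(\frac{d}{\log^2d}\right)+o\left(\frac1p\right)+O(1).
\end{equation}
In particular, the following hold a.a.s.\ for $G\in\G(n,p)$.
\begin{enumerate}
\item $c_L(G)=(1+o(1))\gamma(G)$.
\item If $p=o(1/\log n)$, then
\[
c_L(G)=\frac{\log d-2\log\log d+o(1)}{p}.
\]
\item If $d=n^{\alpha+o(1)}$ with $0<\alpha<1$, then $c_L(G)=(\alpha+o(1))\dfrac{\log n}{p}$.
\end{enumerate}
\end{theorem}

Alon and Mehrabian~\cite{am} proved the analogue of~(i) for a different game, in which all cops move but the robber has unbounded speed. We borrow from that setting the idea of keeping the robber in a large, well-connected part of the undominated set. Their robber crosses this part in one move, whereas ours must cross it one edge at a time while the cops respond.

For the rest of the section, let
\[
\lambda=-\log(1-p)\qquad\text{and}\qquad k^*=\frac1\lambda\log\left(\frac{n\lambda}{\log^2d}\right).
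\]
We have $p\le\lambda\le p/(1-p)=pe^\lambda\le p/\eps$. Hence, $k^*=(1+o(1))(\log d)/\lambda$, and $k^*$ differs from the first term of~\eqref{eq:main} by at most $1$. It is therefore enough to show that for every fixed $\delta\in(0,1)$, a.a.s.
\begin{equation}\label{eq:goal}
k^*-\frac{2\delta}{\lambda}-73\le c_L(G)\le\gamma(G)\le k^*+\frac{2\delta}{\lambda}+1.
\end{equation}
We fix $\delta$ from now on. Implicit constants may depend on $\eps$ and $\delta$.

\subsection{Upper bound}

Glebov, Liebenau, and Szab\'o~\cite{gls} found the leading term of $\gamma(\G(n,p))$ whenever $d\to\infty$, and proved two-point concentration for $p\gg\log^2n/\sqrt n$. Bohman, Warnke, and Zhu~\cite{bwz} extended the latter to $p\ge n^{-2/3+\eps}$. We need the second term for all $d\to\infty$, so we give a proof. Following Frieze's approach to the independence number~\cite{frieze}, we start with a weak second moment estimate and then amplify it. For the amplification we use a version of Marton's coupling argument~\cite{marton}.

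\begin{lemma}\label{lem:couple}
Let $0<p_0<p<1$, let $\mathcal A$ be a nonempty family of graphs on $\{1,\dots,n\}$, and let $\pi=\Prob(\G(n,p_0)\in\mathcal A)$. Then $G\in\G(n,p)$ can be coupled with a random graph $G'\in\mathcal A$ so that
\[
\E\,|E(G')\setminus E(G)|\le\frac{\log(1/\pi)}{\log(p/p_0)}.
\]
\end{lemma}

\begin{proof}
Let $G'$ have the law of $\G(n,p_0)$ conditioned on $\mathcal A$. List the pairs of vertices as $e_1,e_2,\dots$, and let $r_i$ be the conditional probability that $e_i\in E(G')$, given which earlier pairs are edges of $G'$. Take independent uniform variables $u_i\in[0,1]$. Put $e_i$ in $G'$ if $u_i\le r_i$, and in $G$ if $u_i\le p$. Both graphs have the right law, and
\[
\E\,|E(G')\setminus E(G)|=\sum_i\E\max\{r_i-p,0\}.
\]
The function $\varphi(r)=r\log\frac r{p_0}+(1-r)\log\frac{1-r}{1-p_0}$ is convex and nonnegative, and $\varphi'(p)\ge\log(p/p_0)$. Hence, $\varphi(r)\ge\max\{r-p,0\}\log(p/p_0)$. By the chain rule, $\sum_i\E\varphi(r_i)$ is the relative entropy of $G'$ with respect to $\G(n,p_0)$, which is $\log(1/\pi)$.
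\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{eq:goal}]
Let $p_0=p(1-1/\log^2d)$, $h=\lceil k^*+\delta/\lambda\rceil$, and $q=(1-p_0)^h$. Since $h(p-p_0)=o(1)$ and $p\le1-\eps$, we have
\begin{equation}\label{eq:q}
q\le(e^{-\delta}+o(1))\frac{\log^2d}{n\lambda}\qquad\text{and}\qquad
\theta:=\frac{nq}{h(1-q)}\le(e^{-\delta}+o(1))\log d.
\end{equation}
Let $J$ count the dominating sets of size $h$ in $\G(n,p_0)$, so that $\E J=\binom nh(1-q)^{n-h}$. Consider two $h$-sets with $s$ common vertices. By convexity, $(1-p_0)^{-s}-1\le\frac sh(q^{-1}-1)$. So a vertex outside both sets has a neighbour in each of them with probability
\[
1-2q+q^2(1-p_0)^{-s}\le(1-q)^2\left(1+\frac{sq}{h(1-q)}\right)\le(1-q)^2e^{\theta s/n}.
\]
Thus, both sets are dominating with probability at most $(1-q)^{2(n-2h)}e^{\theta s}$. If the two sets are chosen uniformly and independently, then $\E\binom sj\le\binom hj(h/n)^j$, and so
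\[
\E e^{\theta s}=\sum_j(e^\theta-1)^j\,\E\binom sj\le\left(1+\frac{he^\theta}{n}\right)^h.
\]
Put $\xi=(1-e^{-\delta})/2$. From~\eqref{eq:q} and $h/n=O((\log d)/d)$ we obtain
\[
\Prob(J>0)\ge\frac{(\E J)^2}{\E J^2}\ge\exp\left(-h\left(3q+\frac{he^\theta}{n}\right)\right)\ge\exp(-hd^{-\xi}).
\]

Apply Lemma~\ref{lem:couple} to the family of graphs with domination number at most $h$. It gives $\E|E(G')\setminus E(G)|\le hd^{-\xi}\log^2d=o(1/\lambda)$. Deleting an edge increases the domination number by at most $1$, and adding an edge does not increase it. By Markov's inequality, a.a.s.\ $\gamma(G)\le h+\delta/\lambda$.
\end{proof}

\subsection{A strategy for the robber}\label{sec:strategy}

In this subsection $G$ is an arbitrary graph. We use an auxiliary game that records only where the last $\ell$ cop moves ended, for a given positive integer $\ell$.

A \emph{state} is a pair $(v,X)$, where $v$ is the robber's vertex, $X$ is a sequence of at most $\ell$ vertices called the \emph{trail}, and $v\notin N[X]$. In a round of the \emph{trail game}, an opponent names any vertex $x\ne v$. This vertex is appended to the trail, and the oldest entry is dropped if the length now exceeds $\ell$. The robber must then move to a vertex of $N[v]$ that the new trail does not dominate.

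Suppose that some states, including all those with an empty trail, have been designated as \emph{safe}. For $T\subseteq U\subseteq V$, let $\Gamma_U(T)$ be the set of vertices $v\in U$ with the following property: from every safe state $(v,X)$ the robber can force, in one, two, or three rounds and without leaving $U$, a safe state whose vertex lies in $T$. We call such a sequence of rounds a \emph{hop}. Note that $\Gamma_U(T)\subseteq\Gamma_U(T')$ when $T\subseteq T'\subseteq U$.

\begin{lemma}\label{lem:strategy}
Let $k,L,M$ be positive integers and let $0<\eta<1$, with $3M\eta^{L-1}<1$. Let $\ell=6L$, and fix a choice of safe states. Suppose that for every set $C$ of at most $k$ vertices, the following hold with $U=U(C)$.
\begin{enumerate}
\item $|U|>M$.
\item If $B\subseteq U$ and $M<|B|\le4M$, then $|B\setminus\Gamma_U(U\setminus B)|\le\eta|B|$.
\item If $T=U(C\cup Y)\setminus Z$, where $|Y|\le\ell$ and $|Z|\le2M+1$, then
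\[
|U\setminus(T\cup\Gamma_U(T))|\le3M.
\]
\end{enumerate}
Then $c_L(G)>k$.
\end{lemma}

\begin{proof}
\textbf{Step 1: pruning.} For each $C$ with $|C|\le k$, we find a nonempty set $W=W(C)\subseteq U=U(C)$ such that $|U\setminus W|\le M$ and
\begin{equation}\label{eq:prune}
|A\setminus\Gamma_U(W\setminus A)|\le\eta|A|\qquad\text{for all $A\subseteq W$ with $|A|\le3M$.}
\end{equation}
We adapt the standard argument for extracting an expander from a network with faults; see, for example,~\cite{bagchi}.

Let $B$ be a largest subset of $U$ such that $|B|\le M$ and $|B\setminus\Gamma_U(U\setminus B)|\ge\eta|B|$; the empty set satisfies these conditions. Let $W=U\setminus B$, which is nonempty by~(i). If $A$ violates~\eqref{eq:prune}, then $A\neq\emptyset$ and, by monotonicity,
\[
|(A\cup B)\setminus\Gamma_U(W\setminus A)|\ge|A\setminus\Gamma_U(W\setminus A)|+|B\setminus\Gamma_U(W)|>\eta|A\cup B|.
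\]
Since $W\setminus A=U\setminus(A\cup B)$, this contradicts the choice of $B$ if $|A\cup B|\le M$, and contradicts~(ii) otherwise.

\smallskip
\textbf{Step 2: changing the obstacle.} Suppose that $|C|,|C'|\le k$ and $|C'\setminus C|\le\ell$. We claim that from any safe state $(v,X)$ with $v\in W(C)$, the robber can force a safe state with vertex in $W(C')$, using at least one and at most $L$ hops and never leaving $U(C)$.

Write $U=U(C)$ and $W=W(C)$, and let $T=(W\cap W(C'))\setminus\{v\}$. This set is obtained from $U(C\cup C')=U(C)\cap U(C')$ by deleting at most $2M+1$ vertices, so~(iii) applies to it. Define
\[
A_0=W\setminus T,\qquad A_{j+1}=A_j\setminus\Gamma_U(W\setminus A_j).
\]
By~(iii) we have $|A_1|\le3M$, and then~\eqref{eq:prune} gives $|A_L|\le3M\eta^{L-1}<1$. Hence, $v\in W\setminus A_L$. A robber in a safe state with vertex in $W\setminus A_{j+1}$ either is already in $W\setminus A_j$ or can get there in one hop. So he reaches $W\setminus A_0=T$ in at most $L$ hops. He uses at least one, since $v\notin T$.

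\smallskip
\textbf{Step 3: the real game.} Suppose there are at most $k$ cops. Let $C_t$ be the set of vertices they occupy after round $t$, with $C_0$ the initial set. Let $x_t$ be the vertex to which a cop moves in round $t$; if the cops pass, then let $x_t$ be any occupied vertex. The robber plays the trail game against an opponent who names $x_1,x_2,\dots$. He starts with an empty trail, at any vertex of $W(C_0)$.

He plays in phases. Set $t_{-1}=t_0=0$. Phase $i\ge0$ begins after round $t_i$, in a safe state with vertex in $W(C_{t_{i-1}})$, and with $t_i-t_{i-1}\le3L$. The robber applies Step~2 with $C=C_{t_{i-1}}$ and $C'=C_{t_i}$. This brings him to a safe state with vertex in $W(C_{t_i})$ after some round $t_{i+1}$, where $t_i<t_{i+1}\le t_i+3L$, and the next phase can begin.

Consider a round $t$ of phase $i$, and assume inductively that the robber begins it outside $N[C_{t-1}]$. Then $x_t$ is not his vertex, so he is not captured and $x_t$ is a legal move in the trail game. Since $t-t_{i-1}\le6L=\ell$, every vertex of $C_t$ belongs to $C_{t_{i-1}}$ or to the current trail. The robber moves to a vertex of $U(C_{t_{i-1}})$ that the trail does not dominate, and this vertex lies outside $N[C_t]$. Hence, he is never captured.
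\end{proof}

The next lemma supplies hops in locally sparse graphs. Its method, averaging a distance-weighted potential over the robber's moves, is the one used for hypercubes in~\cite{bbkp}. The difference is that our potential counts only the trail.

Call $G$ \emph{$(R,a)$-thin} if, whenever $1\le\dist(v,x)\le R$, at most $a$ neighbours $w$ of $v$ satisfy $\dist(w,x)\le\dist(v,x)$. Given $0<\rho<1$, define
\[
\Phi(v,X)=\sum_{x\in X}\rho^{\dist(v,x)-1},
\]
where entries are counted with multiplicity and $\rho^\infty=0$. Note that $\Phi(v,X)<1$ implies $v\notin N[X]$.

\begin{lemma}\label{lem:dodge}
Let $0<\rho\le1/10$ and $R=3+\lceil\log_{1/\rho}\ell\rceil$, and let $G$ be $(R,a)$-thin, where $a\ge1$. Let $(v,X)$ be a state, let $x\ne v$, and let $Y$ be a set of at least $a(1+\rho^{-2})$ neighbours of $v$. Then some $w\in Y\setminus N[x]$ satisfies
\[
\Phi(w,X)\le2\rho\,\Phi(v,X)+\rho^2.
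\]
In particular, if $\Phi(v,X)<1$ and the opponent names $x$, then moving to $w$ is legal and gives a state of potential at most $0.31$.
\end{lemma}

\begin{proof}
If $w\in N(v)\cap N[x]$, then $\dist(w,x)\le1\le\dist(v,x)\le2$, so there are at most $a$ such vertices. Choose $w$ uniformly from $Y\setminus N[x]$, which has at least $a\rho^{-2}$ elements.

Consider an entry of $X$ within distance $R$ of $v$. Except with probability at most $\rho^2$, its distance from the robber increases and its weight is multiplied by $\rho$. In any case its weight is multiplied by at most $1/\rho$. So the expected factor is at most $2\rho$. All other entries are at distance at least $R$ from $w$, and contribute at most $\ell\rho^{R-1}\le\rho^2$ in total. This proves the first claim. For the second, the new entry $x$ contributes at most $\rho$, and $2\rho+\rho^2+\rho\le0.31$.
\end{proof}

\subsection{Lower bound}

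We return to $\G(n,p)$ and choose parameters for Lemma~\ref{lem:strategy}. Fix $\tau>0$ such that $e^\delta(1-e^{-\tau})\ge1+\delta$, and let $y=\min\{1/4,\delta/(10\tau)\}$. Put
\[
H=\frac{\log^2d}{\lambda},\qquad M=\lceil yH\rceil,\qquad\eta=\frac1{\sqrt{\log d}},\qquad m=\left\lfloor\frac{\eta M}{2}\right\rfloor,
\]
\[
L=6+\left\lfloor\frac{2\log(1/p)}{\log\log d}\right\rfloor,\qquad\ell=6L,\qquad k=\left\lfloor k^*-\frac\delta\lambda\right\rfloor-2\ell.
\]
Then $3M\le H\le(\log^2d)/p$ and $\eta^{L-1}<p/\log^2d$, so $3M\eta^{L-1}<1$. We also have
\begin{equation}\label{eq:sizes}
pM=\Theta(\log^2d),\qquad pm=\Theta(\log^{3/2}d),\qquad\ell=o(\log n),\qquad\ell=36+o(1/p).
\end{equation}
In particular, $p\ell\le37$, $k\ge k^*-2\delta/\lambda-73>0$, and $k+2\ell=o(M)$.

In dense graphs, a single cop dominates many of the robber's neighbours, and Lemma~\ref{lem:dodge} is not enough. We will show instead that, for most vertices, no $\ell$ cops can close all of the useful exits. The vertices that close the exits of one vertex may themselves be among the vertices being counted. The following lemma handles the resulting dependence.

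\begin{lemma}\label{lem:column}
There is a constant $c=c(\eps)>0$ with the following property. Let $A$ be a finite set, and for $v\in A$ let $Y_v\subseteq A\setminus\{v\}$ have at most $\ell$ elements. Suppose that no element of $A$ lies in $Y_v$ for more than $2\ell$ choices of $v$. Let $Q$ contain each element of $A$ independently with probability $p$. Then for every $A'\subseteq A$,
\[
\Prob\big(Y_v\cap Q\ne\emptyset\text{ for all }v\in Q\cap A'\big)\le e^{-cp|A'|}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=e^{-37/\eps}$, so that $(1-p)^\ell\ge\sigma$. Choose $0<c\le\sigma/2$ such that $(1-\sigma)e^{185c}\le1-\sigma/2$. Let $\mathcal E$ be the event in the statement.

We reveal, one element at a time, whether elements belong to $Q$. Call $v\in A'$ \emph{available} if $v$ is unrevealed and no element of $Y_v$ has been revealed to lie in $Q$. We prove by induction on $j$ that, at any stage with at least $j$ available elements, the conditional probability of $\mathcal E$ is at most $e^{-cpj}$. This is trivial for $j\le0$.

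For $j\ge1$, reveal an available element $v$. If $v\notin Q$, then at least $j-1$ available elements remain. If $v\in Q$, then reveal the unrevealed elements of $Y_v$ in turn, stopping as soon as one of them, say $w$, is found to lie in $Q$. With probability at least $\sigma$ none is found, and $\mathcal E$ fails. If $w$ is found, then the elements that cease to be available are $v$, at most $\ell$ elements of $Y_v$, and at most $4\ell$ elements $u$ for which $Y_u$ contains $v$ or $w$. Since $5p\ell\le185$, the conditional probability of $\mathcal E$ is at most
\[
e^{-cp(j-1)}\left(1-p+p(1-\sigma)e^{5cp\ell}\right)\le e^{-cp(j-1)}\left(1-\frac{p\sigma}2\right)\le e^{-cpj}.\qedhere
\]
\end{proof}

We can now collect the properties of $\G(n,p)$ that the robber needs.

\begin{lemma}\label{lem:typical}
A.a.s.\ $G\in\G(n,p)$ has the following properties.
\begin{enumerate}
\item If $|C|\le k+2\ell$, then $|U(C)|\ge5M$.
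\item If $|T|\ge M$, then fewer than $m$ vertices outside $T$ have fewer than $3\log d$ neighbours in $T$.
\item If $d\le n^{1/100}$, then $G$ is $(R,2)$-thin, where $R=3+\lceil\log_{1/\eta}\ell\rceil$.
\item Suppose that $d>n^{1/100}$. Let $T=U(C)\setminus Z$, where $|C|\le k+\ell$ and $|Z|\le4M$. Call a vertex $v\notin C\cup T$ \emph{blocked} if $N(v)\cap T\subseteq N[X_v]$ for some set $X_v\subseteq V\setminus\{v\}$ of at most $\ell$ vertices. Then, for all such $C$ and $Z$, fewer than $2m$ vertices are blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i) we may assume that $C$ has exactly $k_1=k+2\ell\le k^*-\delta/\lambda$ elements. There are at most $(en/k_1)^{k_1}\le d^{k_1}=e^{(1+o(1))H}$ such sets. For each of them, $|U(C)|$ is binomial with mean $\mu=(n-k_1)e^{-\lambda k_1}\ge(e^\delta-o(1))H$. Hence,
\[
\Prob(|U(C)|\le5M)\le e^{5\tau M}\,\E e^{-\tau|U(C)|}\le e^{5\tau M-\mu(1-e^{-\tau})}\le e^{-(1+\delta/2-o(1))H}.
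\]
Since $H\to\infty$, the union bound gives~(i).

\smallskip
For~(ii) we may assume that $|T|=M$. Since $3\log d\le pM/2$, Chernoff's bound~\cite[Theorem~2.1]{jlr} shows that a given vertex outside $T$ has fewer than $3\log d$ neighbours in $T$ with probability at most $e^{-pM/8}$. These events are independent for different vertices. By~\eqref{eq:sizes}, the probability that~(ii) fails is at most
\[
\binom nM\binom nm e^{-pmM/8}\le d^{2M}e^{-pmM/8}=o(1).
\]

\smallskip
For~(iii), note that $R\le4+2\log\log n/\log\log d$. The function $u/\log u$ is increasing for $u\ge e$, and $\log d\le0.01\log n$. Therefore $d^R\le n^{0.06+o(1)}$.

Suppose that $1\le\dist(v,x)\le R$ and that three neighbours of $v$ are no farther from $x$ than $v$ is. Join them to $x$ in a breadth-first search tree rooted at $x$. These paths avoid $v$ and form a tree with at most $3R+1$ vertices. Adding $v$ and the three edges gives a connected subgraph with $s$ vertices and $s+1$ edges, for some $s\le3R+2$. Such a subgraph is a tree together with two further edges, so the expected number of them is at most
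\[
\sum_{s\le3R+2}\binom ns s^{s-2}s^4p^{s+1}\le\frac{(3R+2)^3(ed)^{3R+3}}{n}\le\frac{(3R+2)^3d^{5R}}{n}=o(1).
\]

\smallskip
Finally, suppose that~(i) holds and that~(iv) fails for $C$ and $Z$. Take $2m$ blocked vertices, together with their sets $X_v$. Fewer than $m$ of these vertices lie in more than $2\ell$ of the sets. So there is a set $A$ of $m$ blocked vertices, each of which lies in $X_v$ for at most $2\ell$ choices of $v\in A$. For $t\in T$, let
\[
A_t=\{v\in A:t\notin N[X_v\setminus A]\}.
\]
By~(i), the set $T\setminus N[X_v]=U(C\cup X_v)\setminus Z$ has at least $M$ elements for each $v\in A$. Thus,
\begin{equation}\label{eq:witness}
A\cap T=\emptyset,\qquad\sum_{t\in T}|A_t|\ge mM,\qquad N(v)\cap T\subseteq N[X_v]\ \text{ for all }v\in A.
\end{equation}

Now fix, before revealing $G$, sets $C$, $Z$, $A\subseteq V\setminus C$, and $X_v\subseteq V\setminus\{v\}$ for $v\in A$, subject to the bounds above on their sizes and overlaps. We estimate the probability of~\eqref{eq:witness}. First reveal the pairs that meet $C$. This determines $T$, which is disjoint from $C$, and we may assume that $A\cap T=\emptyset$. Next reveal all remaining pairs except those between $A$ and $T$. This determines the sets $A_t$, and we may assume that the second condition in~\eqref{eq:witness} holds.

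The sets $Q_t=N(t)\cap A$, for $t\in T$, are now independent, and each is distributed as $Q$ in Lemma~\ref{lem:column}. Let $Y_v=X_v\cap A$. Suppose that the third condition in~\eqref{eq:witness} holds and that $v\in Q_t\cap A_t$. Then $t$ is dominated by $X_v$ but not by $X_v\setminus A$. As $t\notin A$, this means that $Y_v\cap Q_t\ne\emptyset$. By Lemma~\ref{lem:column}, the probability of~\eqref{eq:witness} is at most
\[
\prod_{t\in T}e^{-cp|A_t|}\le e^{-cpmM}.
\]
The number of choices for the fixed sets is at most
\[
(n+1)^{k+\ell+4M+m+m\ell}=\exp\big(O(M\log n+m\ell\log n)\big).
\]
Here $\log d=\Theta(\log n)$, so~\eqref{eq:sizes} gives $\log n=o(pm)$ and $\ell\log n=o(pM)$. The number of choices is therefore $e^{o(pmM)}$, and~(iv) follows from the union bound.
\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{eq:goal}]
Let $G$ have the properties in Lemma~\ref{lem:typical}. We first choose the safe states so that the following holds.
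\begin{itemize}
\item[($*$)] Let $T=U(C)\setminus Z$, where $|C|\le k+\ell$ and $|Z|\le4M$. For all but at most $2m$ vertices $v\notin C\cup T$, the robber can force, in one round from any safe state $(v,X)$, a safe state with vertex in $T$.
\end{itemize}

\textbf{Case 1:} $d\le n^{1/100}$. Take $\rho=\eta$, and call a state safe if its potential is less than $1$. By Lemma~\ref{lem:typical}(i) we have $|T|\ge M$. By Lemma~\ref{lem:typical}(ii), all but at most $m$ vertices outside $T$ have at least $3\log d\ge2(1+\rho^{-2})$ neighbours in $T$. Now~($*$) follows from Lemma~\ref{lem:typical}(iii) and Lemma~\ref{lem:dodge}.

\textbf{Case 2:} $d>n^{1/100}$. Call every state safe. Suppose that the robber is at a vertex $v\notin C\cup T$ that is not blocked. After the opponent's move, the trail has at most $\ell$ entries and none of them is $v$. So it fails to dominate some vertex of $N(v)\cap T$, and the robber moves there. Now~($*$) follows from Lemma~\ref{lem:typical}(iv).

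\smallskip
It remains to check the conditions of Lemma~\ref{lem:strategy}. Let $|C|\le k$ and $U=U(C)$. Condition~(i) holds since $|U|\ge5M$. For condition~(ii), apply~($*$) with $Z=B$ to get
\[
|B\setminus\Gamma_U(U\setminus B)|\le2m\le\eta M\le\eta|B|.
\]
For condition~(iii), apply~($*$) with $C\cup Y$ in place of $C$ to get
\[
|U\setminus(T\cup\Gamma_U(T))|\le|Y|+2m\le3M.
\]
Hence, $c_L(G)>k\ge k^*-2\delta/\lambda-73$. This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:gnp}.
\end{proof}

\section{Hypercubes}

Offner and Ojakian~\cite{oo} proved that $c_L(Q_n)=O(2^n\log n/n^{3/2})$. Their lower bound was improved to $\Omega(2^n/n^{7/2+\eps})$ in~\cite{bbkp}, and to $\Omega(2^n/n^{5/2+\eps})$ in~\cite{bbkp-cube}, for every fixed $\eps>0$. Recently, Babu, Jacob, Murali Krishnan, Roy, and Sreekala~\cite{babu} removed the logarithm from the corresponding upper bound for generalized hypercubes over alphabets of size at least three. We determine the order of $c_L(Q_n)$.

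\begin{theorem}\label{thm:cube}
We have
\[
c_L(Q_n)=\Theta\left(\frac{2^n}{n^{3/2}}\right).
\]
\end{theorem}

The work lies in the lower bound. The upper bound is the level-by-level sweep of~\cite{oo}, carried out with the Tur\'an systems constructed by Pikhurko.

\begin{theorem}[{\cite[Theorem~1.1]{pikhurko}}]\label{thm:pikhurko}
For all integers $n>r\ge1$, there is a family of at most $\frac{6.239}{r+1}\binom nr$ subsets of $\{1,\dots,n\}$ of size $r$ such that every subset of size $r+1$ contains a member of the family.
\end{theorem}

For the lower bound we use an isoperimetric inequality of Talagrand~\cite{talagrand}. We quote it in an explicit form due to Durcik, Ivanisvili, and Roos; the original would give the same result with an unspecified constant.

\begin{theorem}[\cite{dir}]\label{thm:talagrand}
Every nonempty set $A\subseteq V(Q_n)$ satisfies
\[
\sum_{v\in A}\sqrt{|N(v)\setminus A|}\ge|A|\left(\sqrt{\log_2(2^n/|A|)+1}-1\right).
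\]
In particular, the sum is at least $4|A|$ if $|A|\le2^{n-24}$.
\end{theorem}

We apply this inequality to a cube from which some vertices have been removed, in the manner of Kahn and Park~\cite{kp}.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We begin with the upper bound. Identify vertices with subsets of $\{1,\dots,n\}$, and let \emph{level $i$} consist of the sets of size $i$. Levels $0$ and $1$ are dominated by a single vertex. By Theorem~\ref{thm:pikhurko}, level $i\ge2$ is dominated by a set of size at most
\[
\frac{6.239}{i}\binom n{i-1}=\frac{6.239}{n+1}\binom{n+1}{i}=O\left(\frac{2^n}{n^{3/2}}\right).
\]
Take two teams of cops, each large enough to dominate any one level, and start by dominating level $0$. While one team dominates level $i$ and the robber is above it, he cannot enter that level without being caught. The other team walks, one cop at a time, to a set dominating level $i+1$. The robber must then end his next move above level $i+1$, and the teams exchange roles. He is caught at the latest when level $n$ is dominated.

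\smallskip
For the lower bound, let $n$ be large. We apply Lemma~\ref{lem:strategy} with
\[
M=2^{n-27},\qquad k=\left\lfloor\frac{M}{(n+1)\sqrt n}\right\rfloor,\qquad\eta=1-\frac1n,\qquad L=n^2+1,\qquad\ell=6L.
\]
Note that $3M\eta^{L-1}\le2^ne^{-n}<1$. Take $\rho=1/10$, and call a state safe if its potential is less than $1$. Let $R=3+\lceil\log_{10}\ell\rceil$. If $\dist(v,x)=i$, then exactly $i$ neighbours of $v$ are no farther from $x$ than $v$ is, so $Q_n$ is $(R,R)$-thin. Lemma~\ref{lem:dodge} therefore applies to every set of at least
\[
D=101R=O(\log n)
\]
neighbours of the robber.

Let $|C|\le k$, $U=U(C)$, and $F=N[C]$, so that $|F|\le M/\sqrt n$. Condition~(i) of Lemma~\ref{lem:strategy} is clear. Condition~(iii) holds because $|U\setminus T|\le\ell(n+1)+2M+1\le3M$ for the sets $T$ considered there.

For condition~(ii), let $B\subseteq U$ with $M<|B|\le4M$, and put $T=U\setminus B$. We must show that at least $|B|/n$ vertices of $B$ lie in $\Gamma_U(T)$. Write $f(v)=|N(v)\cap T|$. The set $B\cup F$ is the complement of $T$, and it has at most $5M\le2^{n-24}$ elements. By Theorem~\ref{thm:talagrand},
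\[
\sum_{v\in B}\sqrt{f(v)}\ge4|B|-\sqrt n\,|F|\ge3|B|.
\]
Vertices with $f(v)\le4$ contribute at most $2|B|$ to this sum. Hence, the sets
\[
P=\{v\in B:f(v)\ge D\}\qquad\text{and}\qquad S=\{v\in B:5\le f(v)<D\}
\]
satisfy $\sqrt n\,|P|+\sqrt D\,|S|\ge|B|$, and one of the following cases occurs.

\smallskip
\textbf{Case 1:} $|P|\ge|B|/(2\sqrt n)$. By Lemma~\ref{lem:dodge} we have $P\subseteq\Gamma_U(T)$, which suffices.

\smallskip
\textbf{Case 2:} $|S|\ge|B|/(2\sqrt D)$. A vertex of $S$ has few exits to $T$, and the trail may dominate all of them. The robber will therefore spend two rounds lowering his potential before he takes an exit. We first find room for these two moves.

Form a bipartite graph whose left side is a copy of $S$ and whose right side is a copy of $B$, with adjacency inherited from $Q_n$. Each vertex of $S$ has more than $n-D$ neighbours in $B\cup F$, so this graph has at least $(n-D)|S|-n|F|$ edges. Repeatedly delete vertices of degree less than $D$. At most $2D|B|$ edges are lost, so the number that remain is at least
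\[
\left(\frac{n-D}{2\sqrt D}-\sqrt n-2D\right)|B|\ge|B|.
\]
Let $S'\subseteq S$ and $B'\subseteq B$ be the remaining sides. Then $|S'|\ge|B|/n$, every vertex of $S'$ has at least $D$ neighbours in $B'$, and every vertex of $B'$ has at least $D$ neighbours in $S'$.

We claim that $S'\subseteq\Gamma_U(T)$. Start from a safe state with vertex in $S'$, and let $x_1,x_2,x_3$ be the next three vertices named by the opponent. In the first round, the robber uses Lemma~\ref{lem:dodge} to reach a state $(v_1,X_1)$ with $v_1\in B'$ and $\Phi(v_1,X_1)\le0.31$. In the second round, he uses it again to make a legal move to a vertex $v_2\in S'\setminus N[x_2]$ with
\[
\Phi(v_2,X_1)\le0.2\cdot0.31+0.01=0.072.
\]
Neither $x_2$ nor $x_3$ equals $v_2$, so each of them dominates at most two neighbours of $v_2$. Since $f(v_2)\ge5$, some $v_3\in N(v_2)\cap T$ is dominated by neither. The trail in the third round is a subsequence of $(X_1,x_2,x_3)$, so its potential at $v_3$ is at most
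\[
10\,\Phi(v_2,X_1)+0.1+0.1\le0.92.
\]
Moving to $v_3$ is therefore legal and gives a safe state. As $v_1,v_2,v_3\in U$, the claim follows.

\smallskip
Thus, condition~(ii) holds in both cases, and Lemma~\ref{lem:strategy} gives $c_L(Q_n)>k=\Omega(2^n/n^{3/2})$.
\end{proof}

We have not tried to optimize the constants in Theorem~\ref{thm:cube}, and we do not know whether $n^{3/2}2^{-n}c_L(Q_n)$ tends to a limit. For random graphs with $p\to0$ and $np\to\infty$, Theorem~\ref{thm:gnp} shows that a.a.s.\ $\gamma-c_L=o(1/p)$. The order of this difference remains open.

\end{document}
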